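\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\title[Pseudo-relativistic ground states by averaging]{Ground states
for pseudo-relativistic Hartree equations by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Coti Zelati
and Nolasco on ground states of prescribed mass for
pseudo-relativistic Hartree equations with critical interactions.
Averaging the energy over the translates of one cutoff function shows
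directly that an approximate minimizer has almost all of its mass in
one ball. Positivity and smoothness follow by comparing the minimizer
with its Poisson integral. We also make explicit a condition on the
potential which is used in the original proof, and without which the
statement is false.
\end{abstract}

\maketitle

\section{Introduction}

A large system of relativistic bosons of rest mass $m>0$, attracting
each other through a potential $W\ge 0$, is modelled by the
pseudo-relativistic Hartree equation
\begin{equation*}
  i\partial_t\psi = A\psi-(W*\abs{\psi}^2)\psi,
  \qquad A=\sqrt{-\Delta+m^2}-m .
\end{equation*}
For the Newton potential $W(y)=\abs{y}^{-1}$ in $\R^3$ this mean field
equation was derived in \cite{ES}. Its solitary waves
$e^{i\mu t}u(y)$ of least energy exist when $\int u^2$ is below a
critical mass \cite{LY}, and they are positive, smooth and
exponentially decaying \cite{FJL}.

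Coti Zelati and Nolasco \cite{CZN} extended these results to a class
of weak $L^q$ potentials in $\R^N$, allowing also a defocusing local
term. The energy, defined on $H^{1/2}(\R^N)$, is
\begin{equation*}
  \E[u]=\frac12\int_{\R^N}u\,Au\,dy+\frac{\eta}{p}\int_{\R^N}\abs{u}^p\,dy
  -\frac{\sigma}{4}\int_{\R^N}(W*u^2)u^2\,dy .
\end{equation*}
We write $\M_M=\{u\in H^{1/2}(\R^N):\int u^2=M\}$ and
\begin{equation*}
  I(M)=\inf_{\M_M}\E,\qquad M_c=\sup\{M>0: I(M)>-\infty\}.
\end{equation*}
Recall that $W\in L^q_w(\R^N)$ means
$\sup_{s>0}s\,\abs{\{\abs{W}>s\}}^{1/q}<\infty$. Our aim is a simpler
proof of the main theorem of \cite{CZN}, which we state as follows.

\begin{thm}\label{thm:main}
Let $2\le N\le q<\infty$, $\eta\ge0$, $\sigma>0$ and
$2+\frac2q<p\le\frac{2N}{N-1}$. Let $W\in L^q_w(\R^N)$ be nonnegative,
radial and vanishing at infinity, and suppose that for some $\alpha>0$
\begin{equation}\label{eq:hom}
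  W(\lambda^{-1}y)\ge\lambda^\alpha W(y)\qquad
  \text{for all }\lambda\in(0,1),\ y\ne0 .
\end{equation}
Suppose also that
\begin{equation}\label{eq:tacit}
  W\not\equiv0,\qquad \alpha<\alpha_*:=
  \begin{cases} N(p-2)/2&\text{if }\eta>0,\\ 2&\text{if }\eta=0.\end{cases}
\end{equation}
Then
\begin{itemize}
\item $M_c=+\infty$ if $\eta>0$ or $q>N$;
\item $M_c>0$ in the mass-critical case $\eta=0$, $q=N$.
\end{itemize}
For every $M\in(0,M_c)$ the energy $\E$ has a strictly positive
minimizer $u$ on $\M_M$. It belongs to $C^\infty(\R^N)$, decays
exponentially together with all its derivatives, and solves
\begin{equation}\label{eq:EL}
  Au=-\mu u-\eta u^{p-1}+\sigma(W*u^2)u
\end{equation}
for some $\mu>0$. If $W$ is a nonincreasing function of $\abs{y}$,
then $u$ can be chosen radial.
\end{thm}

\begin{rema}
Condition \eqref{eq:tacit} is tacit in \cite{CZN} (we refer to the
arXiv version). A remark there asserts that $\alpha\le N/q$, and the
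proof that $I(M)<0$ uses $W\not\equiv0$ and $\alpha<N(p-2)/2$. Since
$N/q<N(p-2)/2\le2$, either bound gives $\alpha<\alpha_*$. However, the
other hypotheses put no upper bound on $\alpha$, and the theorem is
false if \eqref{eq:tacit} is omitted (Remark \ref{rem:counter}). We
use \eqref{eq:tacit} only to get $I(M)<0$. For arbitrary $\alpha>0$
our proof covers every mass for which the conclusion is true, except
possibly two threshold values (Remark \ref{rem:range}).
\end{rema}

Since $W$ need not be monotone, rearrangement does not give
compactness. The proof in \cite{CZN} transfers the problem to a
half-space and applies concentration-compactness \cite{Lions}. It
requires a vanishing lemma, Brezis--Lieb splittings \cite{BL} of both
nonlinear terms, and the strict subadditivity and continuity of $I$.
The qualitative properties are quoted from \cite{CZN11}. Lieb's
missing mass method, surveyed in \cite{Sabin}, shortens arguments of
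this kind, but still needs a nonzero weak limit and the splittings.
Recent work on related problems \cite{DPSY,Pistillo} also proceeds by
concentration-compactness.

Here all these compactness steps are replaced by one inequality, Lemma
\ref{lem:conc}. Cut $u$ off to a large ball and average over the
position of the ball. The mass is preserved and the energy increases
at most slightly. But a piece carrying a fraction $s$ of the mass has
energy at least $s^2I(M)$. If $\E[u]$ is close to $I(M)<0$, some piece
must therefore have $s$ close to $1$. The qualitative properties are
proved in Appendix \ref{app}, with no $L^p$ iteration or Schauder
theory.

The tools are classical. Averaging over translates of a cutoff was
used by Lieb \cite{Lieb83} to produce nonzero weak limits, and in
\cite{CLY,LT} to bound energies from below. The scaling inequality in
Lemma \ref{lem:scal} is the usual one, also found in \cite{CZN}, as
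are the trial functions in Lemma \ref{lem:neg}, the rearrangement step
and the computation of the sign of $\mu$. An $L^\infty$ bound on
$W*u^2$ and the thresholds of Remark \ref{rem:range} appear in the
nonrelativistic setting in \cite{Pistillo}. The study of
eigenfunctions through $e^{-tA}$ goes back at least to \cite{CMS}, and
the use of translations and the inverse function theorem to prove
smoothness is the parameter trick of \cite{Angenent}. Our contribution
is to obtain the full compactness from a single average, and to run
the parameter trick in a space weighted by the solution itself.

\section{Preliminaries}

From now on all the hypotheses of Theorem \ref{thm:main} are in force,
except for \eqref{eq:tacit}. Note that $2<p\le4$. Functions are real
valued, $\abs{u}_s$ is the norm in $L^s(\R^N)$, and $\hat u$ is the
unitary Fourier transform. We put $a(\xi)=\sqrt{\abs{\xi}^2+m^2}-m$ and
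\begin{equation*}
  T(u)=\int a(\xi)\abs{\hat u(\xi)}^2\,d\xi,\qquad D(u)=\int(W*u^2)u^2\,dy,
\end{equation*}
so that $\E[u]=\frac12T(u)+\frac\eta p\abs{u}_p^p-\frac\sigma4D(u)$.
The symbol $a$ is $1$-Lipschitz and satisfies
$\abs{\xi}-m\le a(\xi)\le\abs{\xi}^2/(2m)$.

We recall that $H^{1/2}(\R^N)$ embeds continuously in $L^p$ and
compactly in $L^2_{\rm loc}$ \cite[Chapter 8]{LL}, and that Kato's
inequality
$\int\abs{y}^{-1}u^2\,dy\le C_N\int\abs{\xi}\abs{\hat u}^2\,d\xi$
holds for $N\ge2$ \cite{Herbst}.

\begin{lemma}
There are constants $C_0$, $C$ such that
\begin{equation}\label{eq:W}
  W(y)\le C_0\abs{y}^{-N/q}
\end{equation}
and, for all $\delta>0$ and $u\in H^{1/2}(\R^N)$,
\begin{equation}\label{eq:V}
  \abs{W*u^2}_\infty\le C\delta^{1-N/q}\bigl(T(u)+m\abs{u}_2^2\bigr)
  +C\delta^{-N/q}\abs{u}_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:hom} and radial symmetry, $W(z)\ge2^{-\alpha}W(y)$ on the
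annulus $\abs{y}\le\abs{z}\le2\abs{y}$, whose measure is $c\abs{y}^N$.
So \eqref{eq:W} follows from the definition of $L^q_w$. As $N/q\le1$,
we have $\abs{y}^{-N/q}\le\delta^{1-N/q}\abs{y}^{-1}+\delta^{-N/q}$,
and Kato's inequality for the translates of $u$ gives \eqref{eq:V}.
\end{proof}

In particular $\E$ is of class $C^1$ on $H^{1/2}$. Since
$D(u)-D(v)=\int(W*(u^2+v^2))(u^2-v^2)$, it also follows that
\begin{equation}\label{eq:Dcont}
  D\text{ is bounded and $L^2$-continuous on bounded subsets of }H^{1/2}.
\end{equation}
Next let $r=2/(p-2)$, so that $1\le r<q$. For $f\in L^r$, the
inequalities of Young and H\"older give
\begin{equation}\label{eq:young}
  \int(f*u^2)u^2\le\abs{f}_r\abs{u}_{8/(6-p)}^4
  \le\abs{f}_r\abs{u}_2^{4-p}\abs{u}_p^p .
\end{equation}

The operator $e^{-tA}$, $t>0$, is the convolution with a Schwartz
function $k_t$. From the identity
$e^{-t\sqrt\lambda}=\int_0^\infty t(4\pi s^3)^{-1/2}e^{-t^2/(4s)-\lambda s}\,ds$,
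valid for $\lambda\ge0$, we get
\begin{equation*}
  k_t(y)=e^{mt}\int_0^\infty\frac{t\,e^{-t^2/(4s)-m^2s}}{(4\pi s^3)^{1/2}}\,
  \frac{e^{-\abs{y}^2/(4s)}}{(4\pi s)^{N/2}}\,ds .
\end{equation*}
Thus $k_t$ is strictly positive, radial and decreasing. The same
identity gives
\begin{equation}\label{eq:moment}
  \int k_t(y)e^{b\cdot y}\,dy=e^{t(m-\sqrt{m^2-\abs{b}^2})}
  \qquad\text{for } b\in\R^N,\ \abs{b}\le m .
\end{equation}

Let $f^*$ denote the symmetric decreasing rearrangement of $\abs{f}$.
Riesz's inequality \cite[Theorem 3.7]{LL} says that
$\int f\,(g*h)\le\int f^*(g^**h^*)$ for nonnegative functions
vanishing at infinity. By monotone convergence in Fourier space,
$T(u)=\lim_{t\downarrow0}t^{-1}\bigl(\abs{u}_2^2-\int u\,(k_t*u)\bigr)$.
We therefore have the well-known inequalities
\begin{equation}\label{eq:rearr}
  T(u^*)\le T(\abs{u})\le T(u).
\end{equation}
The second one holds for complex $u$ too, so allowing complex
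functions would not change $I(M)$.

\section{Minimization problem}

We begin with three elementary properties of $I$.

\begin{lemma}\label{lem:below}
We have $M_c>0$. If $\eta>0$ or $q>N$, then $M_c=+\infty$.
\end{lemma}

\begin{proof}
Let $u\in\M_M$. By \eqref{eq:V},
$D(u)\le C\delta^{1-N/q}M\,T(u)+C_{\delta,M}$. The coefficient of
$T(u)$ is at most $2/\sigma$ if $q>N$ and $\delta$ is small, or if
$q=N$ and $M$ is small. In both cases $I(M)>-\infty$.

If $\eta>0$, let $W_\delta$ equal $W$ on the ball $B_\delta$ and zero
elsewhere. By \eqref{eq:W} and \eqref{eq:young},
\begin{equation*}
  D(u)\le\abs{W_\delta}_rM^{2-p/2}\abs{u}_p^p+C_0\delta^{-N/q}M^2 .
\end{equation*}
Since $r<q$, \eqref{eq:W} gives $\abs{W_\delta}_r\to0$ as
$\delta\to0$. For small $\delta$ the first term is thus absorbed by
the local term of $\E$, whatever the value of $M$.
\end{proof}

\begin{lemma}\label{lem:neg}
For all $M>0$ we have $I(M)\le0$, and $I(M)<0$ if \eqref{eq:tacit}
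holds.
\end{lemma}

\begin{proof}
Take a Gaussian $u\in\M_M$ and put
$u_\lambda(y)=\lambda^{N/2}u(\lambda y)$, $0<\lambda<1$. Then
$u_\lambda\in\M_M$, and by \eqref{eq:hom}
\begin{equation*}
  \E[u_\lambda]\le\frac{\lambda^2}{4m}\abs{\nabla u}_2^2
  +\frac\eta p\lambda^{N(p-2)/2}\abs{u}_p^p-\frac\sigma4\lambda^\alpha D(u).
\end{equation*}
The right-hand side tends to $0$ as $\lambda\to0$. Under
\eqref{eq:tacit} we have $D(u)>0$, and the last term dominates because
$\alpha<\alpha_*\le2$.
\end{proof}

\begin{lemma}\label{lem:scal}
Let $0<M<M_c$. Then $I(M)$ is finite, minimizing sequences in $\M_M$
are bounded in $H^{1/2}$, and
\begin{equation}\label{eq:quartic}
  \E[v]\ge\frac{I(M)}{M^2}\abs{v}_2^4\qquad\text{whenever }\abs{v}_2^2\le M .
\end{equation}
\end{lemma}

\begin{proof}
As $p\le4$, we have for $\theta\ge1$
\begin{equation}\label{eq:theta}
  \E[\sqrt\theta\,v]+\tfrac12(\theta^2-\theta)T(v)\le\theta^2\E[v].
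\end{equation}
Choosing $v\in\M_M$ and $\theta>1$ with $I(\theta M)>-\infty$ proves
the first two claims. For $v\ne0$, the choice $\theta=M/\abs{v}_2^2$
proves \eqref{eq:quartic}.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:conc}
Let $0<M<M_c$ and $I(M)<0$. There are numbers $\varepsilon_R$, tending
to $0$ as $R\to\infty$, such that for all $R>1$ and all $u\in\M_M$
\begin{equation}\label{eq:conc}
  1-\frac1M\sup_{z\in\R^N}\int_{B_{R+1}(z)}u^2\,dy
  \le\frac{\E[u]-I(M)+\varepsilon_R(1+D(u))}{\abs{I(M)}} .
\end{equation}
\end{lemma}

\begin{proof}
Set
\begin{equation*}
  \chi(y)=\min\{1,(R+1-\abs{y})^+\},\qquad\chi_z=\chi(\cdot-z),\qquad
  d\nu(z)=\abs{\chi}_2^{-2}\,dz .
\end{equation*}
Since $\int\chi_z(y)^2\,d\nu(z)=1$ and $\chi^p\le\chi^2$,
\begin{equation*}
  \int\abs{\chi_zu}_2^2\,d\nu=M,\qquad
  \int\abs{\chi_zu}_p^p\,d\nu\le\abs{u}_p^p .
\end{equation*}

The Fourier transform of $\chi_zu$ at $\xi$ is
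$(2\pi)^{-N/2}\int e^{-iz\cdot\zeta}\hat\chi(\zeta)\hat u(\xi-\zeta)\,d\zeta$.
We use Plancherel's theorem in $z$, then
$a(\xi+\zeta)\le a(\xi)+\abs{\zeta}$ and the Cauchy--Schwarz
inequality, to get
\begin{equation*}
  \int T(\chi_zu)\,d\nu
  =\frac1{\abs{\chi}_2^{2}}\iint a(\xi+\zeta)\abs{\hat\chi(\zeta)}^2
  \abs{\hat u(\xi)}^2\,d\zeta\,d\xi
  \le T(u)+M\frac{\abs{\nabla\chi}_2}{\abs{\chi}_2}.
\end{equation*}
Here $\abs{\nabla\chi}_2^2/\abs{\chi}_2^2\le(1+1/R)^N-1\to0$ as
$R\to\infty$.

If $\abs{y-y'}\le\sqrt R$, then $\chi_z(y)=\chi_z(y')=1$ for all
$z\in B_{R-\sqrt R}(y)$, so
\begin{equation*}
  \int\chi_z(y)^2\chi_z(y')^2\,d\nu(z)\ge
  \gamma_R:=\Bigl(\frac{R-\sqrt R}{R+1}\Bigr)^N .
\end{equation*}
By \eqref{eq:W}, the pairs with $\abs{y-y'}>\sqrt R$ contribute at
most $C_0M^2R^{-N/(2q)}$ to $D(u)$. Hence
\begin{equation*}
  \int D(\chi_zu)\,d\nu\ge\gamma_R\bigl(D(u)-C_0M^2R^{-N/(2q)}\bigr).
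\end{equation*}
As $\gamma_R\to1$, these estimates add up to
\begin{equation}\label{eq:avg}
  \int\E[\chi_zu]\,d\nu\le\E[u]+\varepsilon_R(1+D(u)),
\end{equation}
where $\varepsilon_R\to0$ does not depend on $u$.

Let $Q$ be the supremum in \eqref{eq:conc}. Then
$\abs{\chi_zu}_2^2\le Q\le M$ for all $z$. By \eqref{eq:quartic} and
$I(M)<0$,
\begin{equation*}
  \int\E[\chi_zu]\,d\nu\ge\frac{I(M)}{M^2}\,Q\int\abs{\chi_zu}_2^2\,d\nu
  =I(M)\frac QM .
\end{equation*}
Together with \eqref{eq:avg}, this is \eqref{eq:conc}.
\end{proof}

\begin{prop}\label{prop:min}
If $0<M<M_c$ and $I(M)<0$, then $\E$ has a minimizer on $\M_M$.
\end{prop}

\begin{proof}
Let $\{u_n\}$ be a minimizing sequence. It is bounded in $H^{1/2}$ by
Lemma \ref{lem:scal}, so $D(u_n)$ is bounded. By Lemma \ref{lem:conc},
for each $\varepsilon\in(0,M/3]$ there is a radius
$\rho(\varepsilon)$ such that, for all large $n$, some ball of that
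radius carries more than $M-\varepsilon$ of the mass of $u_n$.
Translate $u_n$ so that the ball for $\varepsilon=M/3$ is centred at
the origin. Any two of these balls intersect, since each carries more
than half of the mass. Thus
\begin{equation*}
  \int_{\abs{y}>\rho(M/3)+2\rho(\varepsilon)}u_n^2\,dy<\varepsilon
  \qquad\text{for all large }n .
\end{equation*}
By local compactness, a subsequence converges to some $u$ strongly in
$L^2(\R^N)$ and weakly in $H^{1/2}$. Then $u\in\M_M$, and
$D(u_n)\to D(u)$ by \eqref{eq:Dcont}. The other two terms of $\E$ are
weakly lower semicontinuous, so $\E[u]=I(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The claims on $M_c$ are Lemma \ref{lem:below}. For $0<M<M_c$, Lemma
\ref{lem:neg} and Proposition \ref{prop:min} give a minimizer $u$. By
\eqref{eq:rearr} we may replace it by $\abs{u}$. If $W$ is
nonincreasing we may replace it by $u^*$, because rearrangement
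preserves $L^s$ norms and $D(u^*)\ge D(u)$ by Riesz's inequality.

The minimizer $u\ge0$ solves \eqref{eq:EL} weakly, with a Lagrange
multiplier $\mu$. Testing with $u$ gives
\begin{equation*}
  \mu M=\sigma D(u)-T(u)-\eta\abs{u}_p^p
  =-4I(M)+T(u)+\eta\Bigl(\frac4p-1\Bigr)\abs{u}_p^p>0 .
\end{equation*}
Positivity, smoothness and decay are proved in Proposition
\ref{prop:reg} below.
\end{proof}

\begin{rema}\label{rem:range}
Without \eqref{eq:tacit}, put $M_0=\inf\{M>0:I(M)<0\}$. By
\eqref{eq:theta}, $I(M)<0$ for all $M>M_0$, so the conclusion of the
theorem holds for $M_0<M<M_c$. For $M>M_c$ there is no minimizer,
since $I(M)=-\infty$. Nor is there one for $M<M_0$. Indeed, it would
have energy zero, and \eqref{eq:theta} would give $I(\theta M)<0$ for
every $\theta>1$.
\end{rema}

\begin{rema}\label{rem:counter}
If $W\equiv0$, then $\E>0$ on $\M_M$ while $I(M)\le0$, so there is no
minimizer. The same can happen for $W(y)=(1+\abs{y})^{-\alpha}$ with
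any $\alpha>\alpha_*$, although this potential satisfies all the
hypotheses other than \eqref{eq:tacit}. If $\eta>0$, then $W\in L^r$,
and \eqref{eq:young} gives $\E[u]\ge\frac12T(u)>0$ on $\M_M$ as soon
as $\sigma\abs{W}_rM^{2-p/2}\le4\eta/p$. If $\eta=0$ and $N\ge3$,
write $u=u_1+u_2$, where $\hat u_1$ is the part of $\hat u$ in the
unit ball. Since $W\le\min\{1,\abs{y}^{-2}\}$, Hardy's inequality
$\int\abs{y}^{-2}v^2\le C\abs{\nabla v}_2^2$ gives
\begin{equation*}
  \abs{W*u^2}_\infty\le2C\abs{\nabla u_1}_2^2+2\abs{u_2}_2^2\le C'T(u).
\end{equation*}
Hence $\E>0$ on $\M_M$ for all small $M$.
\end{rema}

\appendix
\section{Positivity, decay and smoothness}\label{app}

\begin{prop}\label{prop:reg}
Let $u\in H^{1/2}(\R^N)$, $u\ge0$, $u\not\equiv0$, be a weak solution
of \eqref{eq:EL} with $\mu>0$. Then $u$ is smooth and strictly
positive, $u(y)\le Ke^{-\kappa\abs{y}}$ for some $K,\kappa>0$, and
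$\abs{\partial^\beta u}\le C_\beta u$ for every multi-index $\beta$.
\end{prop}

\begin{proof}
Write the equation as $Au=\Phi(u)$, where
$\Phi(v)=\sigma(W*v^2)v-\mu v-\eta v^{p-1}$. The potential
$V=\sigma W*u^2$ is bounded by \eqref{eq:V}.

\smallskip\noindent\emph{Step 1: positivity.}
The function $U_t=k_t*u$ is smooth and strictly positive for $t>0$,
tends to $u$ in $L^2$ as $t\to0$, and satisfies
$\partial_tU_t=-k_t*\Phi(u)$. Since $\Phi(u)\le Lu$ with
$L=\abs{V}_\infty$, the function $e^{Lt}U_t$ is nondecreasing in $t$.
Hence $u\le e^LU_1$. Now $U_1$ is a convolution of two $L^2$
functions, so $u$ is bounded and vanishes at infinity.

After enlarging $L$ we therefore have $\abs{\Phi(u)}\le Lu$, and so
$\abs{\partial_tU_t}\le LU_t$. Integrating in $t$, we see that
$U_t\to u$ uniformly and that
\begin{equation}\label{eq:compare}
  e^{-Lt}u\le U_t\le e^{Lt}u\qquad\text{for all }t>0 .
\end{equation}
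In particular $u$ is continuous and strictly positive.

\smallskip\noindent\emph{Step 2: decay.}
As $W$ is locally integrable and both $W$ and $u$ vanish at infinity,
so does $V$. The operator $(A+\mu)^{-1}$ is the convolution with
$G=\int_0^\infty e^{-\mu t}k_t\,dt>0$, so $u\le G*(Vu)$. Fix
$\kappa\in(0,m)$ with $m-\sqrt{m^2-\kappa^2}\le\mu/2$, and let
$\phi(y)=e^{-b\cdot y}$ with $\abs{b}=\kappa$. By \eqref{eq:moment},
$\int G=1/\mu$ and $G*\phi\le2\phi/\mu$.

Outside some ball $V\le\mu/2$. Inside it $Vu\le\frac\mu2K\phi$, with
$K$ independent of the direction of $b$. Put
$S=\sup(u-K\phi)^+<\infty$. Then $Vu\le\frac\mu2(K\phi+S)$ everywhere,
whence
\begin{equation*}
  u\le G*(Vu)\le K\phi+S/2 .
\end{equation*}
This forces $S=0$. Taking $b$ in the direction of $y$ gives
$u(y)\le Ke^{-\kappa\abs{y}}$.

\smallskip\noindent\emph{Step 3: smoothness.}
Let $X$ be the Banach space of continuous functions $v$ with
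$\norm{v}=\sup\abs{v}/u<\infty$. The map $\Phi$ is $C^\infty$ from the
ball $\{\norm{v-u}<1\}$ to $X$. Indeed, its Hartree part comes from a
bounded trilinear map, since
$\sigma\abs{W*(v_1v_2)}\le\norm{v_1}\norm{v_2}V$. (This convolution is
continuous because $W\in L^1+L^\infty$ and
$v_1v_2\in L^1\cap L^\infty$.) The local part is given by the series
\begin{equation*}
  v^{p-1}=u^{p-1}\sum_{j\ge0}\binom{p-1}{j}\Bigl(\frac vu-1\Bigr)^j,
\end{equation*}
which converges in $X$ because $u^{p-2}$ is bounded.

Next we consider the translations $\tau_hv=v(\cdot+h)$. A positive
harmonic function $H$ on a ball with centre $x_0$ and radius $\rho$
satisfies
$\abs{\partial^\beta H(x_0)}\le C_\beta\rho^{-\abs{\beta}}H(x_0)$, by
the interior estimates and the mean value property
\cite[\S2.2]{Evans}. Since $(A+m)^2=-\Delta+m^2$, the function
$e^{-mt}U_t(y)\cos(mx)$ is harmonic in $(t,y,x)$. It is positive for
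$t>0$ and $\abs{x}<1/m$. Therefore
\begin{equation}\label{eq:harm}
  \abs{\partial_y^\beta U_t}\le C_{\beta,t}U_t\le C_{\beta,t}e^{Lt}u .
\end{equation}
In particular $\log U_1$ is Lipschitz, so by \eqref{eq:compare}
$\tau_h$ is bounded on $X$, with norm at most $e^{2L+C\abs{h}}$. By
\eqref{eq:harm} and Taylor's formula, $h\mapsto\tau_hU_t$ is then a
$C^\infty$ map from $\R^N$ to $X$ for each $t>0$. As
$\norm{U_t-u}\le e^{Lt}-1\to0$ for $t\to0$, the map $h\mapsto\tau_hu$
is continuous.

Finally let $J_tv=\int_0^tk_s*v\,ds$. By \eqref{eq:compare}, $J_t$ has
norm at most $te^{Lt}$ on $X$. Fix $t$ so small that
$te^{Lt}\norm{\Phi'(u)}<1$. By the inverse function theorem,
$\Psi(v)=v-J_t\Phi(v)$ is a $C^\infty$ diffeomorphism near $u$.
Integrating $\partial_sU_s=-k_s*\Phi(u)$ over $(0,t)$ gives
$\Psi(u)=U_t$, and $\Psi$ commutes with translations. Hence
\begin{equation*}
  \tau_hu=\Psi^{-1}(\tau_hU_t)\qquad\text{for small }h,
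\end{equation*}
and the right-hand side is a $C^\infty$ function of $h$ with values in
$X$. Evaluation at a point is continuous on $X$, so $u\in C^\infty$
and $\partial^\beta u=\partial_h^\beta(\tau_hu)|_{h=0}\in X$.
\end{proof}

\end{document}
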